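\documentclass[11pt]{article}
\begin{document}

\title{{\bf Optimal Bounds on the Isoscalar Mixing Angle and the General Form
of Schwinger's Nonet Mass Formula in the Presence of Arbitrary Additional
States}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By allowing the isoscalar members of a meson nonet to mix with any number of
further states, each with its own flavor dependence, the general form of
Schwinger's nonet mass formula is obtained. The $q\bar{q}$ annihilation
amplitude is required to factorize at only one value of the squared momentum.
The formula is a single equation for the masses and flavor contents of the
lowest states, in which one effective mass represents all the other states.
Together with unitarity it is both necessary and sufficient. It shows that the
mixing angle of the two-state scheme is an optimal bound for the $0^{-+}$ and
$1^{--}$ nonets, and also for the $2^{++}$, $2^{-+}$ and $3^{--}$ nonets if
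their annihilation is attractive. For the pseudoscalar nonet, where the
factorization follows from PCAC, the $s\bar{s}$ content of the $\eta$ is
confined to $0.4405+0.209L\leq Y^2_\eta\leq 0.4510+0.486L$, with $L$ the
fraction of the $s\bar{s}$ state lying outside the $\eta$ and $\eta^\prime$.
Neither limit can be improved.\\

\vspace{1cm}

{{\bf PACS numbers:} 11.30.Hv, 12.39.Mk, 12.40.Yx, 14.40.-n}

\newpage
\baselineskip 20pt
\indent
A light meson nonet of the quark model has two isoscalar members. They can be
built either from the $SU(3)$ octet and singlet or from
$N=(u\bar{u}+d\bar{d})/\sqrt{2}$ and $S=s\bar{s}$. Let $a=M^2_N$ and
$b=M^2_S$, with $0<a<b$, be the squared masses of $N$ and $S$ in the absence
of annihilation, $M_N$ being the mass of the isovector member. Let
$\lambda_1<\lambda_2$ be the squared masses of the physical isoscalars. If no
other state takes part and the annihilation amplitude
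factorizes\cite{Fuchs}, the mass-squared matrix in the $(N,S)$ basis is
\begin{equation}
M^2=D+A^\prime\left(\begin{array}{cc} r^2&r\\ r&1\end{array}\right),
\qquad
D=\left(\begin{array}{cc} a&0\\ 0&b\end{array}\right).
\label{two}
\end{equation}
Its trace and determinant give
\begin{equation}
(\lambda_1-a)(\lambda_2-a)+r^2(\lambda_1-b)(\lambda_2-b)=0.
\label{schw}
\end{equation}
The lower state is $\cos\phi_0\,N\mp\sin\phi_0\,S$, where
\begin{equation}
\sin^2\phi_0=F(\lambda_1,\lambda_2),\qquad
F(x,y)=\frac{(x-a)(y-b)}{(y-x)(b-a)},
\label{phi0}
\end{equation}
and the octet-singlet mixing angle is $\theta=\pm\phi_0-54.74^\circ$. One has
$0<\phi_0<90^\circ$ for the two orderings
\begin{equation}
{\rm (I)}~~a<\lambda_1<b<\lambda_2,\qquad
{\rm (II)}~~\lambda_1<a<\lambda_2<b,
\label{order}
\end{equation}
which correspond to $A^\prime>0$ and $A^\prime<0$, respectively.

For $r=\sqrt{2}$ and $b=2M^2_K-a$, Eq. (\ref{schw}) is Schwinger's nonet mass
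formula\cite{Sch}, which fails for the pseudoscalars. Li, Yu and
Shen\cite{LYS} left $r$ free, found Eq. (\ref{schw}) satisfied by five nonets,
and obtained $\theta=-12.92^\circ$ for the $\eta$-$\eta^\prime$ system. Two
difficulties remain. First, their $r$ is the solution of Eq. (\ref{schw}), so
the agreement is automatic. The testable content of the scheme is
Eq. (\ref{phi0}), which is also known from Refs.\cite{JS,FKS}. Second, all
other isoscalars are left out. Fits to decay data place $12\%\sim22\%$ of the
$\eta^\prime$ outside the $(N,S)$ plane, and they disagree on whether this
part is gluonic\cite{KLOE,LHCb,KM} or a radial excitation\cite{ER}.

Burakovsky, Page and Goldman\cite{BPG} extended Eq. (\ref{schw}) to any number
of additional isosinglets. They require all of these to couple to $N$ and $S$
in the same ratio $r$, and their formula contains the bare and physical mass
of every additional state. Several nonets coupled to one glueball were treated
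in Ref.\cite{BP}. Majewski\cite{Maj} derived mass formulae and ordering rules
for nonets and decuplets from moment equations, and Mathieu and Vento\cite{MV}
extended Georgi's bound\cite{Geo} to the case of one glueball. In this letter
we remove the restrictions on the number, nature and couplings of the
additional states. We determine exactly which masses and flavor contents are
then possible for the lowest states, and we extract optimal bounds which need
only a lower limit on the remaining masses. To our knowledge, neither the
criterion nor the bounds have been given before.

As usual in this approach, we treat all states as narrow. The mass-squared
matrix is an arbitrary real symmetric matrix of finite size,
\begin{equation}
{\cal M}^2=\left(\begin{array}{cc} D+A_d&B\\ B^T&K\end{array}\right).
\label{big}
\end{equation}
Here $A_d$ is the direct annihilation term, $K$ describes glueballs, radial
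excitations or any other isoscalars, and $B$ couples them to $N$ and $S$. Let
$\lambda_1<\lambda_2\leq\lambda_3\leq\cdots$ be the eigenvalues of
${\cal M}^2$, and let $\psi_i=(X_i,Y_i)^T$ be the $N$ and $S$ components of
its orthonormal eigenvectors. For $s<\lambda_1$ the matrix $K-s$ is positive
definite. Completeness and block inversion of ${\cal M}^2-s$ then give
\begin{equation}
\sum_i\psi_i\psi_i^T=1,\qquad
\sum_i\frac{\psi_i\psi_i^T}{\lambda_i-s}=[D+A(s)-s]^{-1},
\label{spec}
\end{equation}
where
\begin{equation}
A(s)=A_d-B(K-s)^{-1}B^T
\end{equation}
is the full annihilation amplitude at squared momentum $s$.

We assume that this amplitude factorizes at a single point
$s_0<\min(a,\lambda_1)$, i.e.,
\begin{equation}
\det A(s_0)=0.
\label{fact}
\end{equation}
We call the annihilation repulsive if $A(s_0)\geq0$ and attractive if
$A(s_0)\leq0$. (Inequalities between matrices refer to their quadratic forms.)
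Two values of $s_0$ are of interest. For $s_0=-\infty$, Eq. (\ref{fact}) says
that the upper left block of ${\cal M}^2$ has the form (\ref{two}) used in
Ref.\cite{LYS}, while $B$ and $K$ are free.

For the pseudoscalar nonet, Eq. (\ref{fact}) with $s_0=0$ follows from PCAC.
By PCAC we mean that the quark masses break chiral symmetry in ${\cal M}^2$
only through the term $D$, as in the effective Lagrangian of Ref.\cite{Ven}.
The rest of ${\cal M}^2$ is then invariant under the anomaly-free octet axial
transformation, which shifts the fields by a nonzero constant vector $(w,h)$.
Therefore
\begin{equation}
A_dw+Bh=0,\qquad B^Tw+Kh=0.
\end{equation}
Since $K\geq\lambda_1>0$, it follows that $w\neq0$ and $A(0)w=0$. Nothing has
been assumed here about the number or flavor content of the additional states.

All values of $s_0$ can be handled together by means of the increasing
function
\begin{equation}
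g(x)=-\frac{1}{x-s_0}\quad(s_0~{\rm finite}),\qquad
g(x)=x\quad(s_0=-\infty).
\end{equation}
We write $g_i=g(\lambda_i)$, $g_a=g(a)$, $g_b=g(b)$ and define
\begin{equation}
Q=\sum_ig_i\psi_i\psi_i^T-g(D).
\label{Q}
\end{equation}
For $s_0=-\infty$ one has $Q=A_d$. For finite $s_0$, Eq. (\ref{spec}) gives
\begin{equation}
Q=C\left[1-\left(1+CA(s_0)C\right)^{-1}\right]C,\qquad C=(D-s_0)^{-1/2},
\end{equation}
where $1+CA(s_0)C$ is positive definite. In both cases $Q$ has the same
numbers of positive, zero and negative eigenvalues as $A(s_0)$. In particular,
Eq. (\ref{fact}) is equivalent to $\det Q=0$.

Suppose now that the masses and flavor contents of the $n\geq2$ lowest states
are given, and that all other eigenvalues are known only to be at least $T$,
where $T\geq\lambda_n$. From these data we form
\begin{equation}
E=1-\sum_{i\leq n}\psi_i\psi_i^T,\qquad
Q_t=\sum_{i\leq n}g_i\psi_i\psi_i^T+g(t)E-g(D).
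\label{Qt}
\end{equation}
Our main result is the following. {\it The given data belong to some matrix
{\rm (\ref{big})} obeying Eq. {\rm (\ref{fact})} if and only if}
\begin{equation}
E\geq0\quad{\rm and}\quad\det Q_t=0~~{\rm for~some}~t\geq T.
\label{main}
\end{equation}
{\it For repulsive (attractive) annihilation the same holds with the added
condition $Q_t\geq0$ ($Q_t\leq0$).}

To show that Eq. (\ref{main}) is necessary, note that
$E=\sum_{i>n}\psi_i\psi_i^T\geq0$ by Eq. (\ref{spec}). Choose
$T^\prime\geq T$ above all the eigenvalues. Then
$g(T)\leq g_i\leq g(T^\prime)$ for $i>n$, so that
\begin{equation}
Q_T\leq Q\leq Q_{T^\prime}.
\end{equation}
The smaller eigenvalue of $Q$ vanishes in the repulsive case, and the larger
one in the attractive case. By the min-max principle, the corresponding
eigenvalue of $Q_t$ is $\leq0$ at $t=T$ and $\geq0$ at $t=T^\prime$. Being
continuous, it vanishes at some $t$ in between. There $\det Q_t=0$, and $Q_t$
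has the stated sign.

To show that Eq. (\ref{main}) is sufficient, consider the $2\times(n+2)$
matrix $(\psi_1,\ldots,\psi_n,E^{1/2})$. Its two rows are orthonormal by the
definition of $E$, so they are the first two rows of an orthogonal matrix $U$.
The matrix
\begin{equation}
{\cal M}^2=U\,{\rm diag}(\lambda_1,\ldots,\lambda_n,t,t)\,U^T
\end{equation}
has the prescribed masses and flavor contents. For this matrix $Q=Q_t$, so it
obeys Eq. (\ref{fact}) with the required sign. This completes the proof.

Thus, as far as the lowest states are concerned, any set of additional states
can be replaced by two degenerate ones. From now on we take $n=2$. With
$\tau(x)=g(t)-g(x)$ one has
$Q_t=\tau(D)-\tau_1\psi_1\psi_1^T-\tau_2\psi_2\psi_2^T$, and the general form
of Schwinger's nonet mass formula reads
\begin{equation}
\tau_a\tau_b-\sum_{i=1,2}\tau_i\left(\tau_bX^2_i+\tau_aY^2_i\right)
+\tau_1\tau_2(X_1Y_2-X_2Y_1)^2=0,
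\label{gen}
\end{equation}
where $\tau_i=\tau(\lambda_i)$, $\tau_a=\tau(a)$ and $\tau_b=\tau(b)$. It
contains neither $r$ nor any coupling. If $E=0$, the effective squared mass
$t$ drops out and Eq. (\ref{gen}) reduces to Eq. (\ref{phi0}), as
Eq. (\ref{det}) below shows.

We turn to the mixing angle $\phi$ of the lowest state, defined by
$\tan\phi=|Y_1/X_1|$. In ordering (I) the annihilation is necessarily
repulsive, because $Q_{NN}=\sum_i(g_i-g_a)X^2_i>0$. In ordering (II) we
assume that it is attractive, as it is in the two-state scheme. The angle is
well defined: $\psi_1=0$ would give $Q\geq g_2-g(D)$, which contradicts
$\det Q=0$ in (I) and $Q\leq0$ in (II). Let $e$ be the unit vector along
$\psi_1$. Since $g_i\geq g_2$ for $i\geq2$ and $|\psi_1|\leq1$,
\begin{equation}
Q\geq g_2-g(D)-(g_2-g_1)\psi_1\psi_1^T
\geq g_2-g(D)-(g_2-g_1)ee^T\equiv\hat{Q}(\lambda_1,\lambda_2).
\label{hat}
\end{equation}
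The function $F$ is a cross ratio, so it is unchanged when $g$ is applied to
all four squared masses. Hence
\begin{eqnarray}
\det\hat{Q}&=&(g_1-g_a)(g_2-g_b)-(g_2-g_1)(g_b-g_a)\sin^2\phi\nonumber\\
&=&(g_2-g_1)(g_b-g_a)\left[F(\lambda_1,\lambda_2)-\sin^2\phi\right].
\label{det}
\end{eqnarray}
In ordering (I) the trace $g_1+g_2-g_a-g_b$ of $\hat{Q}$ is positive, while
its smaller eigenvalue cannot exceed that of $Q$, which is zero. So
$\det\hat{Q}\leq0$. In ordering (II) one has $\hat{Q}\leq Q\leq0$, and so
$\det\hat{Q}\geq0$. Therefore
\begin{equation}
\phi\geq\phi_0\quad{\rm in~(I)},\qquad \phi\leq\phi_0\quad{\rm in~(II)}.
\label{angle}
\end{equation}
Both bounds are optimal, since the matrix (\ref{two}) attains them. The five
angles of Ref.\cite{LYS} thus become bounds which hold for any mixing with
heavier states (see Table 1).

For the pseudoscalar nonet, with $s_0=0$, the angle is bounded from the other
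side as well. Suppose that $E\leq\zeta$, where $0<\zeta<1-\lambda_1/b$. One
may take $\zeta={\rm tr}\,E=Z^2_\eta+Z^2_{\eta^\prime}$, where
$Z^2_i=1-|\psi_i|^2$ is the probability of the additional components. The Gram
matrix of $\psi_1$ and $\psi_2$ has the same eigenvalues as $1-E$, so
$|\psi_1|^2\geq1-\zeta$. Dropping the terms with $i>2$ in Eq. (\ref{Q}), which
are $\leq0$, one gets
\begin{equation}
0\leq Q\leq D^{-1}-\frac{1-E}{\lambda_2}
-\left(\frac{1}{\lambda_1}-\frac{1}{\lambda_2}\right)\psi_1\psi_1^T
\leq\hat{Q}\left(\frac{\lambda_1}{1-\zeta},\frac{\lambda_2}{1-\zeta}\right).
\label{chain}
\end{equation}
The last matrix therefore has a nonnegative determinant, and Eq. (\ref{det})
yields
\begin{equation}
F(\lambda_1,\lambda_2)\leq\sin^2\phi\leq
F\left(\frac{\lambda_1}{1-\zeta},\frac{\lambda_2}{1-\zeta}\right).
\label{window}
\end{equation}
The upper limit is also optimal. Take $\psi_1$ and $\psi_2$ orthogonal and of
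length $\sqrt{1-\zeta}$, with $\phi$ just below the limit. The last matrix in
Eq. (\ref{chain}) then has an arbitrarily small eigenvalue $\epsilon>0$, and
$Q_t$ is this matrix minus $\zeta/t$. So Eq. (\ref{main}) holds with
$t=\zeta/\epsilon\geq T$. Equation (\ref{window}) gives the largest error
that the neglect of additional states can cause in the angle.

The strange components obey a much tighter condition. In ordering (I) the
numbers $d_i=g_i-g_a$ and $d=g_b-g_a$ are positive. For any vector
$w=(w_N,w_S)^T$ put $c_i=\psi_i^Tw$. Completeness gives
\begin{equation}
\sum_iY_ic_i=w_S,\qquad w^TQw=\sum_id_ic^2_i-d\,w^2_S.
\label{form}
\end{equation}
Let $w\neq0$ be a null vector of $Q$, so that $d\,w^2_S=\sum_id_ic^2_i>0$.
The Cauchy-Schwarz inequality
$w^2_S\leq(\sum_iY^2_i/d_i)(\sum_id_ic^2_i)$ then gives
\begin{equation}
J\equiv\sum_i\frac{Y^2_i}{d_i}\geq\frac{1}{d}.
\label{J}
\end{equation}
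For finite $s_0$ one has $1/[g(x)-g_a]=(a-s_0)+(a-s_0)^2/(x-a)$. Because
$\sum_iY^2_i=1$, Eq. (\ref{J}) is equivalent, for every $s_0$, to the first of
the two sum rules
\begin{equation}
\sum_i\frac{Y^2_i}{\lambda_i-a}\geq\frac{1}{b-a},\qquad
\sum_i\frac{Y^2_i}{\lambda_i}\leq\frac{1}{b}.
\label{rules}
\end{equation}
The second one holds for $s_0=0$, where it is the statement $Q_{SS}\geq0$. As
$a=M^2_\pi\to0$ the two merge into an equality of the type known from the
anomalous Ward identities\cite{Ven,Shore}.

For $i>2$ we now replace $\lambda_i$ by $T$ in the first sum and drop the
terms in the second. With $L=1-Y^2_1-Y^2_2\geq0$, the result is
\begin{equation}
\sin^2\phi_0+\frac{(\lambda_1-a)(T-\lambda_2)}{(\lambda_2-\lambda_1)(T-a)}\,L
\leq Y^2_1\leq
\frac{\lambda_1(\lambda_2-b)}{b(\lambda_2-\lambda_1)}
+\frac{\lambda_1}{\lambda_2-\lambda_1}\,L.
\label{strip}
\end{equation}
The left inequality holds for every $s_0$, and the right one for $s_0=0$.
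Neither depends on how much of $N$ is carried by the additional states.

Equation (\ref{strip}) is the complete condition on the strange components:
for $s_0=0$, every point with $Y^2_1,Y^2_2,L>0$ which satisfies both
inequalities strictly is realized. To prove this, put $\lambda_3=T$,
$y=(Y_1,Y_2,\sqrt{L})$ and $\xi_i=y_i/d_i$ for $i=1,2,3$. Write
$\xi=w_Nx+w_Sy$ with $x$ a unit vector orthogonal to $y$, so that
$w_S=\sum_iy^2_i/d_i=J$. The left inequality says that $J>1/d$. Now set
$X_i=ux_i$ for $i=1,2$, with $0\leq u\leq1$. The matrix $(\psi_1,\psi_2)$ has
norm at most one for $u=1$, and hence for all such $u$, so $E\geq0$. At $u=1$,
$Q_T$ is the matrix (\ref{Q}) of the three-state system with components
$(x_i,y_i)$, and Eq. (\ref{form}) with $c_i=\xi_i$ gives
\begin{equation}
w^TQ_Tw=J-dJ^2<0.
\end{equation}
At $u=0$ one has
\begin{equation}
Q_t={\rm diag}\left(g(t)-g_a,~g_1Y^2_1+g_2Y^2_2+g(t)L-g_b\right),
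\label{diag}
\end{equation}
which is positive definite for large $t$ by the right inequality. On the
segment joining these two points of the $(u,t)$ plane the smaller eigenvalue
of $Q_t$ must pass through zero. There Eq. (\ref{main}) holds, as required.
For $s_0=-\infty$ the matrix (\ref{diag}) is always positive definite at
large $t$, so in that case the left inequality alone is the complete
condition.

In the special case of Ref.\cite{BPG}, all columns of $A_d$ and $B$ are
proportional to $(r,1)^T$. The first two rows of the eigenvalue equation then
give $(\lambda_i-a)X_i=r(\lambda_i-b)Y_i$ for every state. Combining this with
Eqs. (\ref{phi0}) and (\ref{angle}), one finds in ordering (I)
\begin{equation}
X_2Y_1=-\tan^2\phi_0\,X_1Y_2,\qquad
r^2\leq r^2_0\equiv\frac{(\lambda_1-a)(\lambda_2-a)}
{(b-\lambda_1)(\lambda_2-b)}.
\label{common}
\end{equation}
The first relation has no free parameter, however large the gluonic
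components may be. The second shows that the solution $r_0$ of
Eq. (\ref{schw}) is the largest possible value of a common $r$.

For the pseudoscalar nonet we use $M_N=M_{\pi^0}=134.98$ MeV,
$M_\eta=547.86$ MeV and $M_{\eta^\prime}=957.78$ MeV\cite{PDG}. In place of
$b=2M^2_K-a$ we take the lattice mass of the $s\bar{s}$ pseudoscalar without
annihilation, $M_S=689.89(49)$ MeV\cite{BMW}. Then $\phi_0=41.58^\circ$. Since
$X_\eta Y_\eta<0$, the octet-singlet angle of the $\eta$ is
$\theta=\phi-54.74^\circ$, and Eq. (\ref{angle}) becomes
$\theta\geq-13.15^\circ$. The upper limits from Eq. (\ref{window}) are listed
in Table 2. With $\sqrt{T}=1294$ MeV, the mass of the $\eta(1295)$,
Eq. (\ref{strip}) reads
\begin{equation}
0.4405+0.209L\leq Y^2_\eta\leq0.4510+0.486L.
\label{num}
\end{equation}
The error of $M_S$ moves both limits together by about $0.001$.

Table 3 compares Eq. (\ref{num}) with four analyses of decay data. Escribano
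and Royo\cite{ER} find $21\%$ of $N$, but almost none of $S$, in an additional
state. The two-state scheme does not apply to such a solution. Nevertheless
Eq. (\ref{num}) confines $Y^2_\eta$ to $0.442\sim0.453$, in agreement with
their $0.444\pm0.010$. The central values of the three gluonic
solutions\cite{KLOE,LHCb,KM} lie below the allowed interval. No choice of
states at or above the $\eta(1295)$ can reproduce those values while
Eq. (\ref{fact}) holds. We assign no statistical significance to this, since
that would need the correlations of the fits.

The bounds can also be applied directly to the decays. If the amplitudes of
$B^0\to J/\psi\eta^{(\prime)}$ and $B_s\to J/\psi\eta^{(\prime)}$ are
proportional to $X_i$ and $Y_i$, as assumed in Ref.\cite{LHCb}, the
$\eta^\prime/\eta$ ratios corrected for phase space are $R_d=X^2_2/X^2_1$ and
$R_s=Y^2_2/Y^2_1$. Equation (\ref{strip}) requires
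$R_s\leq\cot^2\phi_0=1.27$. The measured $B_s$ ratio $0.80\pm0.03$ and the
phase space factor $1.242$ give $R_s=0.99\pm0.04$. Inserting
$L=1-(1+R_s)Y^2_\eta$ into Eq. (\ref{num}), one obtains from the central
value alone
\begin{equation}
0.459\leq Y^2_\eta\leq0.476,\qquad 0.052\leq L\leq0.087.
\end{equation}
The error of $R_s$ shifts the limits on $L$ by about $0.01$. This
determination does not need the usual assumption that the $\eta$ is free of
glue.

With a common $r$, Eq. (\ref{common}) further predicts
$R_d/R_s=\tan^4\phi_0$. The angle $\phi_P$ which Ref.\cite{LHCb} extracts from
$\tan^4\phi_P=R_d/R_s$ should then be $41.58^\circ$ for any gluonic content,
and the measured value is $(41.6^{+1.0}_{-1.2})^\circ$. On the other hand,
$r_0=1.81$. The value $r=\sqrt{2}f_S/f_\pi$ of the scheme of Ref.\cite{FKS} is
$1.97$ for the lattice decay constant $f_S=181.5$ MeV\cite{HPQCD}. It
therefore cannot be the common ratio, for any number of glueballs above the
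$\eta^\prime$.

It should be stressed that these results are exact for the mass matrix, but
that Eq. (\ref{fact}) is not an exact property of QCD. Its violation is
measured by one number, $\delta=\det A(s_0)/A_{NN}(s_0)$, provided
$A_{NN}(s_0)\neq0$. Moving $\delta$ from the $SS$ element of $A_d$ to $D$
restores Eq. (\ref{fact}). So Eqs. (\ref{main})$\sim$(\ref{strip}) hold for a
general mass matrix with $b$ replaced by $b+\delta$, as long as the ordering
(\ref{order}) is preserved and, in (II), $A_{NN}(s_0)<0$. A violation of the
left inequality in Eq. (\ref{strip}) thus sets a lower limit on $\delta$,
which is given in the last column of Table 3. These limits amount to
$2\%\sim4\%$ of $b$. We have not computed the corrections to PCAC and cannot
exclude corrections of this size.

In conclusion, for a nonet mixing with arbitrary additional isoscalars, we
have shown that Eq. (\ref{main}) contains all the consequences of factorized
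flavor-dependent annihilation for the masses and flavor contents of the lowest
states. The mixing angle of the two-state scheme is the end point of the
allowed range. For the pseudoscalar nonet with PCAC, the masses bound the
angle from both sides once the total admixture is limited. They also confine
the $s\bar{s}$ contents of the $\eta$ and $\eta^\prime$ to the narrow and
optimal strip (\ref{num}), whether the additional states are glueballs or
radial excitations.

\newpage
\newpage
\small
\begin{table}
\begin{center}
{\bf Table 1.} Bounds (\ref{angle}) for the five nonets of Ref.\cite{LYS},
with the input masses and two-state angles $\theta$ of that paper. Attractive
annihilation is assumed in ordering (II). The errors of the masses and of the
relation $b=2M^2_K-a$ are not included.

\vspace{0.3cm}

\begin{tabular}{|c|c|c|c|}\hline
Nonet&Ordering&$\theta$ (two states)&With any heavier states\\\hline
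$0^{-+}$&(I)&$-12.92^\circ$&$\phi\geq41.82^\circ$\\\hline
$1^{--}$&(I)&$-51.31^\circ$&$\phi\geq3.43^\circ$\\\hline
$2^{++}$&(II)&$-59.00^\circ$&$\phi\leq4.26^\circ$\\\hline
$2^{-+}$&(II)&$-61.51^\circ$&$\phi\leq6.77^\circ$\\\hline
$3^{--}$&(II)&$-58.12^\circ$&$\phi\leq3.38^\circ$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}
\begin{center}
{\bf Table 2.} Optimal limits (\ref{window}) on the octet-singlet angle of the
$\eta$ for $E\leq\zeta$, with the lattice value of $M_S$.

\vspace{0.3cm}

\begin{tabular}{|c|c|c|}\hline
$\zeta$&$\theta_{\min}$&$\theta_{\max}$\\\hline
$0.01$&$-13.15^\circ$&$-12.60^\circ$\\\hline
$0.02$&$-13.15^\circ$&$-12.04^\circ$\\\hline
$0.05$&$-13.15^\circ$&$-10.29^\circ$\\\hline
$0.10$&$-13.15^\circ$&$-7.11^\circ$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}
\begin{center}
{\bf Table 3.} Values of $L$ and $Y^2_\eta$ obtained from the central values
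of published mixing parameters, the interval allowed by Eq. (\ref{num}), and
the lower limit on $\delta$ where that interval is missed.

\vspace{0.3cm}

\begin{tabular}{|c|c|c|c|c|}\hline
Analysis&$L$&$Y^2_\eta$&Allowed $Y^2_\eta$&$\delta_{\min}$ (GeV$^2$)\\\hline
Escribano-Royo\cite{ER}&$0.005$&$0.444$&$0.442\sim0.453$&none needed\\\hline
Klempt-Meyer\cite{KM}&$0.035$&$0.427$&$0.448\sim0.468$&$0.011$\\\hline
KLOE\cite{KLOE}&$0.070$&$0.420$&$0.455\sim0.485$&$0.019$\\\hline
LHCb\cite{LHCb}&$0.124$&$0.441$&$0.466\sim0.511$&$0.013$\\\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
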